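\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}
\newcommand{\F}{\mathscr F}
\newcommand{\tF}{\tilde{\mathscr F}}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\hat{\mathfrak g}}
\newcommand{\gd}{\hat{\dot{\mathfrak g}}}
\newcommand{\af}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\hso}{\widehat{\mathfrak{so}}}
\newcommand{\hsp}{\widehat{\mathfrak{sp}}}
\newcommand{\la}{\lambda}
\newcommand{\dl}{\dot\lambda}
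\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}

\title{Level-rank dualities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Huang, Li and Qi proved a level-rank duality on complex Fock spaces for all classical affine types. We extend it to integral forms, and hence to every characteristic $p$ in types $A^{(1)}$ and $C^{(1)}$ and to every odd characteristic in the other types. We also find all primes for which their decomposition into irreducible bimodules survives unchanged. For $(\hgl(l),\hsl(r))$ these are exactly the primes $p\equiv\pm1\pmod{l+r}$. The proof rests on a Jantzen sum formula for affine Kac--Moody algebras.
\end{abstract}
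\tableofcontents

\section{Introduction}

Howe's dualities \cite{Howe} decompose an exterior algebra under two commuting classical groups. In characteristic $p$ the direct sum has to be replaced by a filtration, and the irreducible modules by Weyl modules and their duals. This theory is due to Akin--Buchsbaum--Weyman \cite{ABW}, Donkin \cite{Do} and Adamovich--Rybnikov \cite{AR}.

The affine counterpart of Howe duality is level-rank duality. It was found by Frenkel \cite{Fr} in type $A^{(1)}$ and by Hasegawa \cite{Ha} in the non-twisted classical types. Twisted spin modules were studied through Dirac operators in \cite{KMP}. The main theorem of Hu, Huang, Li and Qi \cite[Theorem 1.1]{HHLQ} covers all classical affine types. Restricted to the two Lie algebras $\g$ and $\gd$, it decomposes the Fock space as
\begin{equation}\label{eq-zero}
\F=\bigoplus_{v\in\X}V(\la_v)\otimes V(\dl_v),
\end{equation}
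where the joint highest weight vectors $v\in\X$ come from the Young diagrams in a rectangle and their images under diagram automorphisms. All of these results are over $\mathbb C$.

Much less is known about affine Lie algebras modulo $p$. The basic representation is treated in \cite{DKK,BK}. At higher levels, Lai \cite{Lai} constructed many reducible Weyl modules, and pointed out that the finite type methods depend on the longest element of the Weyl group. Wang \cite{Wa} conjectured a bound on $p$ which would make the Weyl modules of $\hsl(2)$ of a given level irreducible.

In this paper, we prove level-rank duality over the rings $\OO$ in Table \ref{tbl}. The table lists the pairs of \cite{HHLQ} whose members are affine Kac--Moody algebras, up to the Heisenberg part of $\hgl$. In type $O$, each member is one of $\hso(2l)$ with $l\ge3$, $\hso(2l+1)$ or $\hso(2l+1,1)$ with $l\ge 1$. These have types $D^{(1)}$, $B^{(1)}$ and $D^{(2)}$, and $L,R$ denote the matrix sizes.

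\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
\hline
Type & $A^{(1)}$ & $C^{(1)}$ & $O$ & $A^{(2)}$\\ \hline
$\g,\gd$ & $\hgl(l),\hsl(r)$ & $\hsp(2l),\hsp(2r)$ & orthogonal & $\hgl{}^{(2)}(L),\hsl{}^{(2)}(R)$\\
range & $l,r\ge2$ & $l,r\ge1$ & as above & $L,R\ge3$\\
$\OO$ & $\Z$ & $\Z$ & $\Z[\frac12,e^{\pi i/4}]$ & $\Z[\frac12,e^{\pi i/4}]$\\
$\kappa$ & $l+r$ & $2l+2r+2$ & $L+R-2$ & $L+R$\\ \hline
\end{tabular}
\caption{Dual pairs and coefficient rings}\label{tbl}
\end{table}

Let $\F_\OO$ be the $\OO$-span of the monomial basis of $\F$. It is stable under the divided power forms $U$ and $\dot U$ of the two enveloping algebras. Let $\kk$ be a field with a homomorphism $\OO\to\kk$, and put $\F_\kk=\F_\OO\otimes\kk$. We write $\Delta$, $\nabla$ and $L$ for Weyl, dual Weyl and irreducible modules. A vector is \emph{$U$-singular} if it is killed by the augmentation ideal of $U^+$.

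\begin{Thm}\label{thmA}
Let $(\g,\gd)$ be a pair in Table \ref{tbl}.
\begin{enumerate}
\item The space of $U$-singular vectors in $\F_\kk$ is $\bigoplus_{v\in\X}\dot U_\kk v\cong\bigoplus_{v\in\X}\Delta_\kk(\dl_v)$. The same holds with the two algebras exchanged.
\item The bigraded version $\tF_\OO$ of $\F_\OO$, defined in \S\ref{s-bigraded}, has a bimodule filtration whose sections are sums of the modules $\nabla(\la_v)\otimes\Delta(\dl_v)$, one for each joint highest weight monomial $v$. It has a second such filtration with $\Delta(\la_v)\otimes\nabla(\dl_v)$ instead.
\end{enumerate}
\end{Thm}

For $\kk=\mathbb C$ we get back (\ref{eq-zero}). In type $O$ the inversion of $2$ cannot be dropped (\S\ref{s-two}). Our second theorem says when (\ref{eq-zero}) itself holds modulo $p$. Put
\[
\mathsf m=\begin{cases}2\kappa&\text{in type }(B^{(1)},B^{(1)}),\\
\kappa/2&\text{in type }C^{(1)}\text{ with }\min(l,r)=1,\\
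\kappa&\text{otherwise.}\end{cases}
\]

\begin{Thm}\label{thmB}
Let $(\g,\gd)$ be a pair in Table \ref{tbl}, and let $\kk$ have characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item $\F_\kk\cong\bigoplus_{v\in\X}L_\kk(\la_v)\otimes L_\kk(\dl_v)$.
\item $\F_\kk$ is completely reducible under at least one of $U$ and $\dot U$.
\item $p\equiv\pm1\pmod{\mathsf m}$.
\end{enumerate}
For the two pairs of type $C^{(1)}$ with $l=r=1$ and $l=r=2$, condition {\rm(3)} is to be replaced by $p\ne2$ and by $p\nmid10$, respectively.
\end{Thm}

\begin{Cor}\label{cor}
Let $l,r\ge2$. The Weyl modules of $\hsl(r)$ of level $l$ are all irreducible in characteristic $p$ if and only if $p\equiv\pm1\pmod{l+r}$.
\end{Cor}

In particular, infinitely many primes fail unless $l+r\in\{4,6\}$. So for $\hsl(2)$ at level $3$ or at level at least $5$, no bound of the kind conjectured in \cite{Wa} exists.

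The proof of Theorem \ref{thmA} starts from (\ref{eq-zero}) and from the Virasoro identity used in \cite{HHLQ}. That identity orders the summands in opposite ways for the two algebras, and the self-duality of $\F_\OO$ then identifies the sections. For Theorem \ref{thmB} we compute the determinant of the contravariant form on every Weyl module of positive level, for every affine Kac--Moody algebra (Theorem \ref{thm-sum}). In finite type this is Jantzen's sum formula \cite[II.8.19]{Ja}. That formula was connected with analytic torsion by Kaiser--K\"ohler \cite{KaKo} and with integral Ext groups by Andersen--Kulkarni \cite{AK}. Our argument is in the spirit of these two papers, with canonical bases supplying the vanishing theorem that it needs.

The paper is arranged as follows. Section 2 collects facts on integral forms and canonical bases. Section 3 sets up the Fock lattice, and Section 4 proves Theorem \ref{thmA}. The sum formula is obtained in Section 5 and applied to Theorem \ref{thmB} in Section 6. Section 7 contains two closing comments.

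\section{Preliminaries for affine Lie algebras}

In this section $\af$ is any affine Kac--Moody algebra. We follow the terminology of \cite{Kac}. All modules are graded by weights, and a sublattice is \emph{pure} if the quotient by it is torsion-free.

\subsection{Integral forms and Weyl modules}\label{s-forms}

Let $U=U^-U^0U^+$ be the Kostant $\Z$-form of the enveloping algebra, where $U^+$ and $U^-$ are generated by the divided powers $e_i^{(n)}$ and $f_i^{(n)}$. We use the following results of Garland \cite{Ga} and Mitzman \cite[Theorem 4.2.6]{Mi}.
\begin{itemize}
\item The lattice $\n^-_\Z=\n^-\cap U^-$ has a basis of root vectors $x_j$. The ring $U^-$ has a basis whose members are the ordered monomials $\prod x_j^{n_j}/n_j!$ plus terms of lower PBW degree.
\item $U$ contains the divided powers of the real root vectors. For $\hsl(2)$ with coroot $H$, it contains the coefficients of the \emph{Garland series} $\exp\sum_{n>0}H(\pm n)z^n/n$.
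\end{itemize}

For a dominant weight $\la$, the Weyl module is $\Delta(\la)=U^-v_\la\subset V(\la)$. Its dual lattice under the contravariant form, with $v_\la$ of norm $1$, is $\nabla(\la)$. By duality, the singular vectors of $\nabla_\kk(\la)$ are the multiples of $v_\la$. Hence the image of $\Delta_\kk(\la)\to\nabla_\kk(\la)$ is $L_\kk(\la)$, and $\Delta_\kk(\la)$ is irreducible if and only if the Gram determinants of all weight spaces of $\Delta(\la)$ are non-zero in $\kk$.

\subsection{Canonical bases}\label{s-can}

Let $T$ be one of
\[
\Delta(\la)\otimes\Delta(\la'),\qquad \Delta(\mu+\nu)\otimes\Delta(-\nu).
\]
Here $\la,\la',\mu,\nu$ are dominant, $\mu$ has positive level, and $\Delta(-\nu)$ is the lowest weight Weyl module. Then $T$ has a $\Z$-basis, obtained at $q=1$ from the canonical basis of its quantum analogue and indexed by the tensor product of the crystals \cite{Lu,BW}. A subspace is \emph{based} if it is spanned by part of this basis. We need three results of Kashiwara, see \cite[\S2]{K05} and \cite{K93}.
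\begin{itemize}
\item[(K1)] In an integrable quantum module with a canonical basis, a based $U_q^+$-submodule generates a based $U_q$-submodule. The crystal of the latter is generated from that of the former by the operators $\tilde f_i$.
\item[(K2)] Each connected component of the crystal of $T$ is a highest weight crystal. For the second kind of $T$, this is the crystal Peter--Weyl theorem at positive level.
\item[(K3)] Put $\Delta^{(0)}=\Z v_\la$ and $\Delta^{(j)}=\sum_nf_{i_j}^{(n)}\Delta^{(j-1)}$ for a sequence $i_1,i_2,\ldots$. These Demazure modules are based $U^+$-submodules of $\Delta(\la)$. The crystal of $\Delta^{(j)}$ is a union of $i_j$-strings. Each of these strings lies in the crystal of $\Delta^{(j-1)}$ either entirely or in its top element only.
\end{itemize}
We measure heights in $T$ from the weight $\la+\la'$ or $\mu$, respectively.

\begin{Lem}\label{lem-filt}
There are based submodules $T[m]\supset T[m+1]$, $m\in\Z$, with union $T$ and intersection $0$, such that each $T[m]/T[m+1]$ is a direct sum of Weyl modules. The crystal of $T[m]$ consists of the components whose highest weight has height at least $m$.
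\end{Lem}

\begin{proof}
Apply (K1) to the sum of the weight spaces of height at least $m$, and use (K2). The quantum quotient $T[m]/T[m+1]$ is generated by its basis vectors of height $m$, and these are highest weight vectors. By the uniqueness of canonical bases, as in \cite[27.1.7]{Lu}, it is a sum of irreducible modules with their canonical bases. Now set $q=1$.
\end{proof}

\subsection{Standard lattices}

Let $M$ be a $U$-stable lattice in a sum of modules $V(\la)$. For a set $\Xi$ of weights closed under adding positive roots, let $M^\Xi$ be the submodule generated by the weight spaces $M_\xi$, $\xi\in\Xi$. We call $M$ \emph{standard} if $M^\Xi$ is pure for every such $\Xi$. The same definition applies over $\OO$.

\begin{Lem}\label{lem-std}
Standard lattices are closed under direct summands, increasing unions and extensions. Tensor products of Weyl modules are standard.
\end{Lem}

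\begin{proof}
The functor $M\mapsto M/M^\Xi$ commutes with direct sums and direct limits, which gives the first two claims. It is right exact, and it is exact over the field of fractions by complete reducibility. Let $0\to M'\to M\to M''\to0$ be exact with $M',M''$ standard. The kernel of $M'/M'^\Xi\to M/M^\Xi$ is torsion, hence zero. So $M/M^\Xi$ is an extension of torsion-free modules. Finally, $\Delta(\la)^\Xi$ is $0$ or $\Delta(\la)$, and the last claim follows from Lemma \ref{lem-filt} by induction on the number of factors.
\end{proof}

\section{Fock space representations over $\OO$}

\subsection{The Fock lattice}\label{s-lattice}

We recall the construction of \cite[\S3]{HHLQ}. The space $\W$ has a basis $\psi^{i,s}(\gamma)=\psi^i\otimes\psi^s\otimes t^\gamma$ and a symmetric form. The range of $\gamma$ depends on a parameter $h\in\{0,\frac12\}$. The algebras $\g$ and $\gd$ act on the indices $i$ and $s$. In type $A^{(2)}$ we change signs of basis vectors so that both act by matrix multiplication. The form is then $(xt^m,yt^n)=(-1)^m\delta_{m,-n}(x,y)$.

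The space $\F$ is the Clifford module $\bigwedge(\W^-)$, or its even part for the pair $(D^{(2)},D^{(2)})$. We give it the Hermitian form for which the monomials are orthonormal. Then $e_i$ is adjoint to $f_i$ for both algebras, and every weight space of $\F_\OO$ is self-dual. Note that $\OO$ is a principal ideal domain stable under complex conjugation. In types $O$ and $A^{(2)}$ it contains $\frac12$, $\sqrt2$ and $\sqrt{-1}$.

From now on the forms $U$ and $\dot U$ are taken over $\OO$. For $\hgl$ and $\hgl{}^{(2)}$ we must say what $U$ is. Let $U'$ be the Kostant form of the special linear part, and put
\[
\Gamma^\pm(z)=\exp\sum_{n}H_1(\pm n)\frac{z^n}{n}.
\]
In type $A^{(1)}$, $H_1(n)=E_{11}(n)$ and $n$ runs over the positive integers. In type $A^{(2)}$, $H_1(n)=E_{11}(n)-(-1)^nE_{-1,-1}(n)$ and $n$ runs over the odd positive integers. We let $U^\pm$ be generated by $U'^\pm$ and the coefficients of $\Gamma^\pm(z)$, and define $\Delta(\la)$ and $\nabla(\la)$ as before. The coefficients of $\Gamma^-(z)$ generate a graded Hopf algebra $\HH=\bigoplus_j\HH_j$, which is free over $\OO$. For the other algebras we put $U'=U$ and $\HH=\OO$. We write $\Delta'(\la)=U'v_\la$.

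Conjugation by $\Gamma^\pm(z)$ sends $e_i$ or $f_i$ to an $\OO[[z]]$-combination of real root vectors with the same classical root. These root vectors commute, except for the short root of $A_2^{(2)}$, where they generate a two-step nilpotent algebra and $\frac12\in\OO$. So $\Gamma^\pm(z)$ normalizes $U'[[z]]$. Also, $\Gamma^+$ and $\Gamma^-$ commute up to a scalar series over $\OO$. It follows that $\Delta(\la)$ is $U$-stable, and that
\begin{equation}\label{eq-H}
\Delta(\la)=\HH\otimes\Delta'(\la),\qquad uy-yu\in\HH_{<j}U'\quad(u\in U',\ y\in\HH_j).
\end{equation}
The product in (\ref{eq-H}) is a tensor product because $H_1(-n)$ is a non-zero multiple of the identity matrix $I(-n)$ modulo the special linear part.

\begin{Lem}
$\F_\OO$ is stable under $U$ and $\dot U$.
\end{Lem}

\begin{proof}
On $\W$ we have $e_i^2=0$ in types $A^{(1)}$ and $C^{(1)}$, and $e_i^3=0$ always. The series $\Gamma^+(z)$ acts on $\W$ by powers of $1-zt$, or of $((1+zt)/(1-zt))^{1/2}$. Thus $\exp(ze_i)$ and $\Gamma^+(z)$ normalize $\W_\OO[[z]]$. They fix the vacuum, so their coefficients preserve $\F_\OO$. Taking adjoints gives the claim for $U^-$. The same argument applies to $\dot U$.
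\end{proof}

\subsection{Level one}

Assume that the type is not $C^{(1)}$. Consider the Fock lattice on the fermions $\psi^i(\gamma)$ without a second index. It is a module of level one over an orthogonal or general linear affine algebra. In type $A^{(1)}$, let $S$ be its part of a fixed charge. Otherwise let $S$ be its even or odd part, or the whole lattice when the number of zero modes is odd.

\begin{Lem}\label{lem-one}
$S$ is a Weyl module $\Delta(\Lambda)=\HH\otimes\Delta'(\Lambda)$.
\end{Lem}

\begin{proof}
By Nakayama's lemma it is enough to show that $S_\kk$ is irreducible for every residue field $\kk$ of $\OO$. Let $H_1(n)$ be the current $\sum_\gamma{:}\psi^1(n-\gamma)\psi^{-1}(\gamma){:}$, in agreement with \S\ref{s-lattice}. We claim that the series $\exp\sum_{n\ge1}H_1(\pm n)z^n/n$ have coefficients in $U$.

In type $A^{(1)}$ this holds by definition. In type $A^{(2)}$ the odd modes give $\Gamma^\pm$, and the even modes give the square root of the Garland series of the root $2\epsilon_1$. In type $O$ the square of the series is the Garland series of $\epsilon_1$, or the product of those of $\epsilon_1\pm\epsilon_2$. Square roots exist over $\Z[\frac12]$, so the claim follows.

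By the boson-fermion correspondence \cite[\S14.10]{Kac}, $\psi^1(z)\psi^{-1}(w)$ is a product of these series, their inverses, and an integral scalar series on each weight space. So a submodule $N\subset S_\kk$ is stable under every $\psi^1(\gamma)\psi^{-1}(\eta)$. Commutators with real root vectors show that $N$ is stable under all $\psi^j(\gamma)\psi^{-1}(\eta)$ and $\psi^1(\gamma)\psi^{-j}(\eta)$ with $j\ne\pm1$, where $j>0$ in type $A^{(1)}$. Commutators of these give all quadratic Clifford operators, or all those of charge zero in type $A^{(1)}$. These operators act irreducibly on $S_\kk$.
\end{proof}

\subsection{Virasoro operators and the bigraded Fock space}\label{s-bigraded}

Let $D(n)$ and $\dot D(n)$ be the Segal--Sugawara operators of $\g$ and $\gd$. By \cite[\S3.4]{HHLQ}, $E=D(0)+\dot D(0)$ is diagonal in the monomial basis, and its eigenvalues differ by elements of $\frac12\Z$.

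Let $\tF=\bigoplus_{j\in\frac12\Z}\F^{(j)}$ be a sum of copies of $\F$. The algebra $\gd$ acts on each copy. An element $x\in\g$ with $[E,x]=nx$ maps $\F^{(j)}$ to $\F^{(j+n)}$. We let the derivations $d$ and $\dot d$ act on $\F^{(j)}$ by $-j$ and $j-E$. Then the two extended affine algebras commute, and the joint weight spaces are finite dimensional. Moreover,
\[
(D(0)+d)+(\dot D(0)+\dot d)=0 .
\]
Let $\phi(\la)$ and $\dot\phi(\dl)$ be the scalars by which the two brackets act on $V(\la)$ and $V(\dl)$. For dominant $\mu<\la$, the difference $\phi(\la)-\phi(\mu)$ is a positive multiple of $(\la-\mu\,|\,\la+\mu+2\rho)$. Hence
\begin{equation}\label{eq-mono}
\phi(\mu)<\phi(\la),
\end{equation}
and likewise for $\dot\phi$.

Every summand $V(\la)\otimes V(\dl)$ of $\tF$ satisfies $\phi(\la)+\dot\phi(\dl)=0$. By (\ref{eq-mono}), the whole weight space $(\la,\dl)$ then consists of joint highest weight vectors. Thus $\tF$ is the orthogonal sum of the modules $V(\la_v)\otimes V(\dl_v)$, where $v$ runs over the set $\tilde\X$ of joint highest weight monomials. We identify $\X$ with $\tilde\X\cap\F^{(0)}$.

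Let $\tF_c$, $\tF_{\le c}$ and $\tF_{\ge c}$ be the sums of the summands with $\phi(\la_v)=c$, $\le c$ and $\ge c$. Write $\tF[\la]$ and $\tF[\dl]$ for the weight spaces of one of the two algebras. If $\phi(\la_v)=c$, then (\ref{eq-mono}) gives
\begin{equation}\label{eq-opp}
\tF[\dl_v]\subset\tF_{\le c},\qquad \tF[\la_v]\subset\tF_{\ge c}.
\end{equation}

\section{Level-rank duality}

\subsection{Purity of Weyl modules}

\begin{Prop}\label{prop-pure}
For each $\dl$, the sum of the lattices $Uv$ over all $v\in\tilde\X$ with $\dl_v=\dl$ is pure in $\tF_\OO$. The same holds with the two algebras exchanged.
\end{Prop}

\begin{proof}
Put $M=\tF_\OO[\dl]$. Up to a shift of grading, $M$ is a weight space of $\F_\OO$ for the classical Cartan subalgebra of $\gd$. So it is a direct summand of the $U$-module $\F_\OO$. By (\ref{eq-mono}) and (\ref{eq-opp}), the weights $\la_v$ in question are maximal weights of $M$, and their weight spaces are spanned by the vectors $v$.

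\smallskip
\emph{Case 1. The type is not $C^{(1)}$.} We first show that $\F_\OO$ is a direct summand of a direct sum of tensor products $\bigotimes_sS_s$ of lattices as in Lemma \ref{lem-one}. In type $A^{(1)}$ this is clear. In the other types, choose a homogeneous orthonormal $\OO$-basis for the second tensor factor of $\W$. It gives a $\g$-stable orthogonal decomposition $\W=\bigoplus_s\W_s$. Let $\mathsf R(\W)$ be the quotient of the Clifford algebra over $\OO$ by the left ideal generated by the positive modes. Then $\mathsf R(\W)=\bigotimes_s\mathsf R(\W_s)$. The Clifford algebra of the zero modes is a matrix algebra over $\OO$ or a product of two. So $\mathsf R(\W)$ is a sum of copies of $\bigwedge(\W_\OO^-)$ as a module over the even Clifford algebra, and similarly for each $\W_s$. This proves the assertion.

By Lemma \ref{lem-one},
\[
\textstyle\bigotimes_sS_s=\big(\bigotimes_s\HH\big)\otimes G,\qquad G=\bigotimes_s\Delta'(\Lambda_s).
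\]
By (\ref{eq-H}), the filtration by degree in $\bigotimes_s\HH$ is $U'$-stable, and its sections are sums of copies of $G$. So $M$ is a standard $U'$-lattice by Lemma \ref{lem-std}. Let $\Xi$ be the set of weights $\xi$ with $\xi\ge\la_v$ for one of our vectors $v$. Then $N=M^\Xi=\bigoplus U'v$ is pure. This argument applies to both members of the pair.

It remains to treat the Heisenberg part of $\hgl$ and $\hgl{}^{(2)}$. The lattice $G$ is the common kernel of the operators $(I\otimes E_{ss})(n)$, $n>0$, with $n$ odd in type $A^{(2)}$. They lie in the positive part of $\g+\gd$, so they kill $v$. Hence $N$ lies in the sum of the lattices $G$, and $\bigoplus Uv=\HH N=\iota(\HH)\otimes N$, where $\iota:\HH\to\bigotimes_s\HH$ is the iterated coproduct. The counit splits $\iota$, so $\HH N$ is pure.

\smallskip
\emph{Case 2. The type is $C^{(1)}$.} Here $M$ is spanned by the abaci with $r$ rows of given charges \cite[\S4.2]{HHLQ}, that is, by $r$-multipartitions $\pi$. After a change of signs, $f_i$ adds a node of residue $i$ in all possible ways, where the residues follow the periodic pattern $0,1,\dots,l,\dots,1$. There is only one vector $v$, the empty multipartition.

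Let $\mathscr R$ be the sum of the cyclotomic KLR algebras of highest weight $\la_v$. Evseev and Mathas \cite[Theorems A and B]{EM} prove the following.
\begin{itemize}
\item $\mathscr R$ is cellular. Its cell modules $S^\pi$ have bases indexed by the standard $\pi$-tableaux, and $e(\mathbf i)S^\pi$ is spanned by those of residue sequence $\mathbf i$.
\item The Grothendieck group of projective $\mathscr R$-modules is $\Delta(\la_v)$, with $[\mathscr Re(\mathbf i)]$ corresponding to $f_{i_n}\cdots f_{i_1}v$.
\end{itemize}
Thus the inclusion $\Delta(\la_v)\to M$ is $[P]\mapsto\sum_\pi\dim\Hom(P,S^\pi)\,\pi$. Its matrix is the decomposition matrix of a cellular algebra, which has a unitriangular submatrix of maximal size. So the image is pure.
\end{proof}

\subsection{From purity to duality}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $M_c$ and $M'_c$ be the orthogonal projections to $\tF_c$ of $\tF_\OO\cap\tF_{\le c}$ and $\tF_\OO\cap\tF_{\ge c}$. They are the sections of two filtrations of $\tF_\OO$ by pure sub-bimodules. Both filtrations are finite on each joint weight space. The inner product of $x\in\tF_{\le c}$ and $y\in\tF_{\ge c}$ equals that of their projections. So $M_c$ and $M_c'$ pair into $\OO$.

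Let $\dl$ be one of the weights $\dl_v$ with $\phi(\la_v)=c$, and put $Z=\bigoplus_{\dl_v=\dl}V(\la_v)\otimes v_{\dl}$. This is the weight space $\tF_c[\dl]$. The projection of a self-dual lattice to a subspace is dual to its intersection with that subspace. By Proposition \ref{prop-pure}, the projection of $\tF_\OO[\dl]$ to $Z$ is therefore $\bigoplus\nabla(\la_v)\otimes v_{\dl}$. By (\ref{eq-opp}) it lies in $M_c$. Applying $\dot U$, and then exchanging the two algebras, we get
\[
M_c\supset\bigoplus_{\phi(\la_v)=c}\nabla(\la_v)\otimes\Delta(\dl_v),\qquad
M'_c\supset\bigoplus_{\phi(\la_v)=c}\Delta(\la_v)\otimes\nabla(\dl_v).
\]
The two lattices on the right are dual to each other. Since $M_c$ and $M'_c$ pair into $\OO$, both inclusions are equalities. This proves (2).

The $U$-singular vectors of $M_c\otimes\kk$ form the space $\bigoplus v_{\la_v}\otimes\Delta_\kk(\dl_v)$. This space lifts isomorphically to $\sum\dot U_\kk v$, which consists of $U$-singular vectors of $\tF_\kk$. Induction along the filtration of each joint weight space gives (1) for $\tF_\kk$, and hence for $\F_\kk=\F^{(0)}_\kk$. The second filtration gives the statement for $\dot U$.
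\end{proof}

\section{A sum formula for affine Weyl modules}

We return to an arbitrary affine Kac--Moody algebra $\af$ and its $\Z$-form. Let $\la$ be dominant of positive level, and put
\[
\dd(\la)=\sum_\xi\log\big(\text{Gram determinant of }\Delta(\la)_\xi\big)\,e^\xi .
\]
Let $\Phi^+=\Phi^+_{\rm re}\sqcup\Phi^+_{\rm im}$ be the set of positive roots and $W$ the Weyl group. Put
\[
\mathcal R=\prod_{\beta\in\Phi^+}(1-e^{-\beta})^{\mult\beta},\qquad
\chi(\xi)=\mathcal R^{-1}\sum_{w\in W}\sgn(w)e^{w(\xi+\rho)-\rho}.
\]
Let $D_\beta$ be the Gram determinant of $\n^-_\Z\cap\af_{-\beta}$ for the form $(x^*|y)$, where $*$ is the anti-involution exchanging $e_i$ and $f_i$. For real $\beta$ we have $D_\beta=2/(\beta|\beta)$.

\begin{Thm}\label{thm-sum}
With $n,n'$ running over the positive integers,
\begin{align*}
\dd(\la)={}&\sum_{\beta\in\Phi^+_{\rm re}}\ \sum_{n+n'=\langle\la+\rho,\beta^\vee\rangle}\log(n')\,\chi(\la-n\beta)\\
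&+\sum_{\beta\in\Phi^+_{\rm im}}\sum_{n}\log\Big(D_\beta\Big(\frac{(\la+\rho|\beta)}{n}\Big)^{\mult\beta}\Big)\chi(\la-n\beta).
\end{align*}
\end{Thm}

Coefficient by coefficient this is an identity between positive rational numbers. So $\log$ may be replaced by the $p$-adic valuation $\nu_p$. We then write $\dd_p(\la)$.

\subsection{A vanishing theorem}

\begin{Prop}\label{prop-van}
If $\mu<\la$ is dominant, then $\Tor_n^{U^-}(\Z,\Delta(\la))_\mu=0$ for all $n$.
\end{Prop}

\begin{proof}
The bar complex has finite rank in weight $\mu$, so we may work over an arbitrary field $\kk$. For a graded $U^+_\kk$-module $X$, write $\mathsf E^n(X)=\Ext^n(X,\nabla_\kk(\la))$, computed in graded $U_\kk^+$-modules. Then $\mathsf E^n(\kk_\mu)$ is dual to the group in question. The case $n=0$ is clear. We prove that $\mathsf E^n(\kk_\mu)=0$ for all $n\ge1$ and all dominant $\mu$ of the level of $\la$.

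\smallskip
\emph{Step 1.} Let $T=\Delta_\kk(\mu+\nu)\otimes\Delta_\kk(-\nu)$ and $Q=T[m]/T[m+1]$. Choose a sequence $i_1,i_2,\ldots$ in which every index occurs infinitely often, and put $T^{(j)}=\Delta_\kk^{(j)}\otimes\Delta_\kk(-\nu)$ as in (K3). The quasi-$R$-matrix raises the first factor, so it preserves the quantum analogue of $T^{(j)}$. Hence $T^{(j)}$ is based. Let $Q^{(j)}$ be the image of $T^{(j)}\cap T[m]$ in $Q$. We claim that
\begin{equation}\label{eq-dem}
\mathsf E^*(Q)\cong\mathsf E^*(Q^{(0)}).
\end{equation}

Put $i=i_j$. The string property in (K3) passes to $T^{(j-1)}\subset T^{(j)}$. Indeed, let $b$ be the top of an $i$-string $B$. Every $i$-string of $B\otimes B(-\nu)$ starts at some $b\otimes b'$, and along it $\tilde f_i$ changes the first factor either at once or never. The property then passes to $Q^{(j-1)}\subset Q^{(j)}$.

For the $i$-th copy of $SL_2$, the module $Q^{(j)}$ is a sum of finite dimensional based modules. These are filtered by based submodules whose sections are Weyl modules $\Delta_i(k)$, one for each string \cite[27.1.8]{Lu}. So $Z=Q^{(j)}/Q^{(j-1)}$ is filtered, over $U_i^+=\sum_n\kk e_i^{(n)}$, by the quotients of modules $\Delta_i(k)$ by their highest weight lines.

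For rational $SL_2$-modules $X$ and $Y$, restriction to the highest weight line induces an isomorphism on $\Ext^*_{U_i^+}(X\otimes\Delta_i(k),Y)$. This is Kempf's vanishing theorem for $SL_2$ \cite[II.4.5--4.7]{Ja}. Hence $\Ext^*_{U_i^+}(X\otimes Z,Y)=0$. Now $U^+_\kk=A\rtimes U_i^+$, where $A$ is the divided power form of the nilradical of the $i$-th minimal parabolic subalgebra. It is a rational $SL_2$-module. The bar resolution of $Z$ over $A$ consists of the modules induced from the $U_i^+$-modules $A^{\otimes n}\otimes Z$. Therefore $\mathsf E^*(Z)=0$. Since $Q$ is the union of the $Q^{(j)}$, we obtain (\ref{eq-dem}).

For $\nu=0$, (\ref{eq-dem}) says that $\mathsf E^*(\Delta_\kk(\mu))\cong\mathsf E^*(\kk_\mu)$. By Lemma \ref{lem-filt}, for any $\nu$ the group $\mathsf E^n(Q^{(0)})$ is thus a product of groups $\mathsf E^n(\kk_{\mu'})$ with $\mu'$ dominant.

\smallskip
\emph{Step 2.} We use induction on $n$. The annihilator of $v_\la$ in $U^-$ is generated by the $f_i^{(k)}$ with $k>\langle\la,\alpha_i^\vee\rangle$ \cite{Lu}. The weights $\la-k\alpha_i$ are not dominant, and this settles $n=1$.

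Note that $\mathsf E^*(X)=0$ if $X$ has no weight $\le\la$. Choose $\nu$ so large that $T^{(0)}$ agrees, in all weights $\le\la$, with the free $U_\kk^+$-module on a generator of weight $\mu$. Then $\mathsf E^n(T^{(0)})=0$ for $n\ge1$. The generator is a highest weight element of the crystal, and all other basis vectors of $T^{(0)}$ have positive height. So $K=T^{(0)}\cap T[1]$ is the kernel of $T^{(0)}\to\kk_\mu$, and
\[
\mathsf E^{n+1}(\kk_\mu)\cong\mathsf E^n(K)\qquad(n\ge1).
\]
For large $m$ the module $T^{(0)}\cap T[m]$ has no weight $\le\la$, because $\bigcap T[m]=0$. The quotient of $K$ by this module has a finite filtration with sections $Q^{(0)}$. By Step 1 and the induction hypothesis, $\mathsf E^n(K)=0$.
\end{proof}

\subsection{Torsion of the Koszul complex}

Let $\mathsf C$ be a finite exact complex of $\Q$-vector spaces with given lattices. Put $\tau(\mathsf C)=\log|\det(\partial+\sigma:\mathsf C_{\rm odd}\to\mathsf C_{\rm even})|$, where $\sigma$ is a contracting homotopy. This Reidemeister torsion is independent of $\sigma$ and additive in short exact sequences. It vanishes for an exact complex of lattices. We write $[f]_\mu$ for the coefficient of $e^\mu$ in $f$.

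\begin{proof}[Proof of Theorem \ref{thm-sum}]
The series $\dd(\la)$ is $W$-invariant. So $\dd(\la)=\sum_{\mu<\la}c_{\la\mu}\chi(\mu)$, where $\mu$ is dominant and $c_{\la\mu}=[\mathcal R\,\dd(\la)]_\mu$. Fix such a $\mu$. We compute the torsion of the Koszul complex $\mathsf K=(\bigwedge\n^-_\Z\otimes\Delta(\la))_\mu$ in two ways.

By Kostant's formula \cite[Theorem 3.4.2]{Ku}, the Laplacian of $\mathsf K$ is the scalar
\[
C=\tfrac12\big(|\la+\rho|^2-|\mu+\rho|^2\big)>0 .
\]
Taking $\sigma=\partial^*/C$, we find
\[
2\tau(\mathsf K)=-\log C\sum_j(-1)^jj\dim\mathsf K_j-\sum_j(-1)^j\log(\text{Gram determinant of }\mathsf K_j).
\]
We have $\sum_j(-1)^jj\ch\bigwedge^j\n^-=-\mathcal R\mathcal S$, where $\mathcal S=\sum_{\beta,n}(\mult\beta)e^{-n\beta}$. The last sum above equals $c_{\la\mu}+[\zeta_1\chi(\la)]_\mu$, for a series $\zeta_1$ in the $e^{-\alpha_i}$ which does not depend on $\la$.

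Next, the Koszul and bar resolutions of $\Q$ are homotopy equivalent complexes of free graded $U^-_\Q$-modules. The cone of an equivalence has a $U^-_\Q$-linear contraction $\sigma$. After tensoring with $\Delta(\la)$, the map $\partial+\sigma$ is block triangular with respect to the weight in $\Delta(\la)$, and its diagonal blocks are those for the trivial module. So the torsion of the cone in weight $\mu$ is $[\zeta_2\chi(\la)]_\mu$, with $\zeta_2$ independent of $\la$. The bar complex has torsion zero by Proposition \ref{prop-van}. Hence $\tau(\mathsf K)=-[\zeta_2\chi(\la)]_\mu$.

Comparing the two results, we obtain a series $\zeta$, independent of $\la$ and $\mu$, with
\begin{equation}\label{eq-c}
c_{\la\mu}=\big[(\mathcal S\log C+\zeta)\,\mathcal R\chi(\la)\big]_\mu .
\end{equation}

To find $[\zeta]_{-\eta}$, take $\la=t\rho$ and $\mu=\la-\eta$, and let $t\to\infty$. In weights $\ge\mu$, the module $\Delta(\la)$ is then free over $U^-$, and $\mathcal R\chi(\la)$ reduces to $e^\la$. By \S\ref{s-forms} we may compute Gram determinants with the monomials $\prod x_j^{n_j}/n_j!$. A unitriangular change of basis in each root space makes the $x_j$ orthogonal and does not affect the determinants. As in \cite{KK}, the monomials are then asymptotically orthogonal, with squared norms asymptotic to $\prod_j((\la|\beta_j)(x_j^*|x_j))^{n_j}/n_j!$, where $x_j\in\af_{-\beta_j}$. Summing over the monomials and multiplying by $\mathcal R$ gives
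\[
c_{\la,\la-\eta}=\sum_{n\beta=\eta}\log\big(D_\beta((\la|\beta)/n)^{\mult\beta}\big)+o(1).
\]
Since $C\sim(\la|\eta)$, we get $[\zeta]_{-\eta}=\sum_{n\beta=\eta}\log(D_\beta n^{-2\mult\beta})$. The constant term of $\zeta$ is zero by construction. Thus (\ref{eq-c}) becomes
\[
c_{\la\mu}=\sum_{w(\la+\rho)-n\beta=\mu+\rho}\sgn(w)\log\big(D_\beta(C/n^2)^{\mult\beta}\big).
\]

If $\beta$ is imaginary, then $w=1$ and $C=n(\la+\rho|\beta)$. This gives the second line of the theorem. If $\beta$ is real, put $\gamma=w^{-1}\beta$ and $n'=n+\langle\mu+\rho,\beta^\vee\rangle$. Then
\[
n+n'=\langle\la+\rho,\gamma^\vee\rangle,\qquad D_\beta C=nn',\qquad \chi(\la-n\gamma)=\sgn(w)\chi(\mu).
\]
The condition $\beta>0$ is equivalent to $n<n'$. So the real roots contribute $\sum_{\gamma>0}\sum_{n<n'}\log(n'/n)\chi(\la-n\gamma)$. As $\chi(\la-n'\gamma)=-\chi(\la-n\gamma)$, this is the first line.
\end{proof}

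\section{Complete reducibility}

This section proves Theorem \ref{thmB} and Corollary \ref{cor}. Let $\mathfrak p$ be the kernel of $\OO\to\kk$.

\subsection{Reduction to Weyl modules}

\begin{Lem}\label{lem-red}
The modules $\Delta_\kk(\la_v)$ are all irreducible if and only if the modules $\Delta_\kk(\dl_v)$ are. This condition is equivalent to each of {\rm(1)} and {\rm(2)} in Theorem \ref{thmB}.
\end{Lem}

\begin{proof}
Define $\dd_p$ for $\OO$-lattices by the valuation at $\mathfrak p$. The Gram determinant of a weight space of $\tF_\OO$ is $1$. Up to a unit it is also the product of the Gram determinants of the sections $M_c$. By Theorem \ref{thmA}(2),
\[
\sum_{v\in\tilde\X}\dd_p(\la_v)\ch V(\dl_v)=\sum_{v\in\tilde\X}\ch V(\la_v)\,\dd_p(\dl_v).
\]
All coefficients are non-negative, which gives the first claim. If both sides vanish, the sublattice $\bigoplus\Delta(\la_v)\otimes\Delta(\dl_v)$ of $\F_\OO$ is self-dual at $\mathfrak p$. It then equals $\F_\OO$ at $\mathfrak p$, and (1) follows. Clearly (1) implies (2). Finally, the Weyl modules are indecomposable, and they embed in $\F_\kk$ by Theorem \ref{thmA}(1). So (2) makes those of one algebra irreducible.
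\end{proof}

Let $\af$ be the Kac--Moody part of one member of the pair. We name the parameters so that $l$ belongs to $\af$ and $r$ to its partner. In type $A^{(2)}$ they are the integer parts of half the matrix sizes. We use the coordinates of \cite{HHLQ}, with $(\epsilon_i|\epsilon_j)=\delta_{ij}$, and write $x=(x_1,\dots,x_l)$ for the classical part of $\la+\rho$. It lies in the open fundamental alcove for the affine action of $W$.

For a classical weight $y$, put $[y]=0$ if $y$ lies on a wall, and impose the relations $[wy]=\sgn(w)[y]$. As $\beta$ runs over the real roots with classical part $\alpha$, the numbers $\langle\la+\rho,\beta^\vee\rangle$ form a residue class $k_\alpha$ modulo $m_\alpha$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\alpha&\pm\epsilon_i\pm\epsilon_j&\pm2\epsilon_i&\pm2\epsilon_i&\pm\epsilon_i&\pm\epsilon_i\\ \hline
\text{type}&\text{all}&C^{(1)}&A^{(2)}&B^{(1)},A^{(2)}_{2l}&D^{(2)}\\
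k_\alpha&(x|\alpha)&\frac12(x|\alpha)&\frac12((x|\alpha)+\kappa)&2(x|\alpha)&2(x|\alpha)\\
m_\alpha&\kappa&\kappa/2&\kappa&2\kappa&\kappa
\end{array}
\]
In type $A^{(1)}$ only the roots $\epsilon_i-\epsilon_j$ occur. We call the roots $\pm\epsilon_i$ \emph{short}.

A dominant weight $\mu<\la$ is determined by its classical part and the number $C$. So the first line of Theorem \ref{thm-sum} is recorded faithfully by
\begin{equation}\label{eq-theta}
\Theta(x)=\sum_\alpha\ \sum_{n+n'\equiv k_\alpha\ ({\rm mod}\ m_\alpha)}\nu_p(n')\,[x-n\alpha]\,z^{nn'(\alpha|\alpha)/2}.
\end{equation}
Here $[x-n\alpha]=-[x-n'\alpha]$. This symbol depends only on $n$ modulo $m_\alpha$, since translation by $m_\alpha\alpha$ is a product of two reflections.

Until \S\ref{s-small} we set aside the pairs of type $C^{(1)}$ with $\min(l,r)=1$ or $l=r=2$.

\subsection{Sufficiency of the congruence}

\begin{Prop}\label{prop-suff}
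If $p\equiv\pm1\pmod{\mathsf m}$, then $\dd_p(\dl_v)=0$ for all $v$.
\end{Prop}

\begin{proof}
Take $\af=\gd$. We have $p\ge\kappa-1\ge3$. So $p\nmid2\kappa$, and in the linear types $p$ exceeds the matrix size.

Consider first the imaginary roots. At $\mathfrak p$, the lattice $\n^-_\Z$ consists of all matrices in $\n^-$ with integral entries. Indeed, $U$ preserves the lattice in the natural loop module, and these matrices are spanned by the real root vectors and their brackets. The trace form on this lattice is non-degenerate modulo $\mathfrak p$, so $\nu_p(D_\beta)=0$. Let $\delta_0$ be the least positive imaginary root. Then $(\la+\rho|\delta_0)$ is $\kappa$ or $\kappa/2$, and the second line of the sum formula is
\[
\sum_{j,n}\mult(j\delta_0)\,\nu_p(j/n)\,\chi(\la-jn\delta_0).
\]
The multiplicity depends only on the parity of $j$. Exchanging the powers of $p$ in $j$ and $n$ changes the sign of each term, so the sum is zero.

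Now suppose that $p\equiv\varepsilon\pmod{m_\alpha}$ with $\varepsilon=\pm1$. Write $n=p^su$ and $n'=p^tu'$ with $p\nmid uu'$, and consider the involution
\[
(\alpha,\ p^su,\ p^tu')\longmapsto(\varepsilon^{s+t}\alpha,\ p^su',\ p^tu).
\]
Modulo $m_\alpha$ we have $p^su'\equiv\varepsilon^{s+t}n'$ and $p^tu\equiv\varepsilon^{s+t}n$. So the involution permutes the terms of (\ref{eq-theta}). It preserves $nn'$ and $\nu_p(n')$, and it replaces $[x-n\alpha]$ by $[x-n'\alpha]=-[x-n\alpha]$. Thus the terms for $\pm\alpha$ cancel.

This covers every $\alpha$ unless $m_\alpha=2\kappa$, $\mathsf m=\kappa$ and $\kappa$ is even. That happens only for the pair $(A^{(2)}_{2l},A^{(2)}_{2r})$. There the $x_i$ are integers, so $k_\alpha$ is even. Moreover $p^2\equiv1\pmod{2\kappa}$, and therefore
\[
p^su'+p^tu\equiv p^{s+t}k_\alpha\equiv\varepsilon^{s+t}k_\alpha\pmod{2\kappa}.
\]
Translation by $\kappa\epsilon_i$ is the product of the reflections in the walls $x_i=0$ and $x_i=\kappa/2$. So $[x-n\alpha]$ depends only on $n$ modulo $\kappa$, and the same involution works. Hence $\Theta(x)=0$.
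\end{proof}

\subsection{Necessity of the congruence}

Call $x$ a \emph{witness} if some $[y]$, with $y\ne x$ in the open alcove, has a non-zero coefficient in $\Theta(x)$. A witness for either member of the pair gives a reducible Weyl module. For a Kac--Moody member this is clear, since the imaginary roots contribute only multiples of $[x]$. For a general linear member, the filtration in (\ref{eq-H}) shows that its series $\dd_p$ is $\ch\HH$ times that of $\af$, plus $\chi(\la)$ times a series in $e^{-\delta}$. So the same conclusion holds.

Outside type $A^{(1)}$, put $N=l+r$. By \cite[(4.1.1)]{HHLQ}, every $l$-element subset of the \emph{positions} $a,a+1,\dots,a+N-1$ occurs as $x$, where $a$ is given below. In each pair $\af$ is written first.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
a&\kappa&\text{pairs}\\ \hline
0&2N-2&(D^{(1)},D^{(1)})\\
0&2N&(A^{(2)}_{2l-1},A^{(2)}_{2r-1})\\
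1&2N+2&(C^{(1)},C^{(1)})\\ \hline
1&2N&(B^{(1)},B^{(1)}),\ h=0\\
1&2N+1&(B^{(1)},D^{(2)})\\
1&2N+2&(D^{(2)},D^{(2)});\ (A^{(2)}_{2l},A^{(2)}_{2r})\\ \hline
\frac12&2N-1&(B^{(1)},D^{(1)})\\
\frac12&2N&(D^{(2)},D^{(1)});\ (B^{(1)},B^{(1)}),\ h=\frac12\\
\frac12&2N+1&(A^{(2)}_{2l},A^{(2)}_{2r-1})
\end{array}
\]
We view $x$ as $l$ beads and $r$ gaps. An \emph{edge} is the midpoint of two adjacent positions. Let $\|u\|$ be the distance from $u$ to $\kappa\Z$. The \emph{configuration} of a weight $y$ is the multiset of the $\|y_i\|$. It is $W$-invariant.

\begin{Prop}\label{prop-nec}
If $p\not\equiv\pm1\pmod{\mathsf m}$, then some $\Delta_\kk(\la_v)$ or $\Delta_\kk(\dl_v)$ is reducible.
\end{Prop}

\begin{proof}
\emph{Case 1. $p=\kappa$.} Take $\af=\gd$ and suppose that its Weyl module of weight $\la$ is irreducible. The bracket $[\dot D(1),f_i]$ is a $\Z[\frac12]$-multiple of a real root vector, and it commutes with $f_i$. So $\dot D(1)$ preserves $\Delta(\la)$ at $p$, and its adjoint $\dot D(-1)$ preserves $\nabla(\la)=\Delta(\la)$ at $p$. Hence the eigenvalue of $\dot D(0)=\frac12[\dot D(1),\dot D(-1)]$ on $v_\la$ is $p$-integral.

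In type $A^{(1)}$, the classical weight $\varpi_1$ has eigenvalue $(l^2-1)/2l\kappa$, which is not $p$-integral. In the other types the eigenvalue is $|x|^2/2\kappa$ or $|x|^2/4\kappa$, plus a constant. Moving a bead across an edge $u$ changes $|x|^2$ by $2u$, and $0<2u<\kappa$. So the two eigenvalues are not both $p$-integral.

From now on $p\not\equiv0\pmod\kappa$.

\smallskip
\emph{Case 2. Neither member has short roots.} The coefficient of $z^p$ in $\Theta(x)$ is $\sum[x-\alpha]$, taken over the $\alpha$ with $(\alpha|\alpha)=2$ and $(x|\alpha)\equiv p+1\pmod\kappa$. For each simple root $\alpha_i$ we have $\langle\alpha,\alpha_i^\vee\rangle\le1$, unless $\alpha$ is the classical part of $\alpha_i$. In that event $\langle\la+\rho,\alpha_i^\vee\rangle\ge2$, because $p\not\equiv0$. So every $x-\alpha$ lies in the closed alcove and no cancellation occurs. It is enough to find one term off the walls.

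In type $A^{(1)}$ take $\af=\gd$. The residues of the $x_i$ can be any $l$-element subset of $\Z/\kappa$. The residues $0,1,p,p+1$ are distinct. Choose a subset containing $0$ and $p+1$ but neither $1$ nor $p$. The root $\alpha$ which moves $p+1$ to $p$ and $0$ to $1$ gives the required term.

In the other types $l,r\ge2$. Suppose that two edges satisfy $u'-u\ge2$ and $\sigma u+\sigma'u'\equiv p\pmod\kappa$, with signs $\sigma,\sigma'$. Place beads at $u+\frac\sigma2$ and $u'+\frac{\sigma'}2$, and gaps at $u-\frac\sigma2$ and $u'-\frac{\sigma'}2$. Moving both beads into the gaps gives the required term. Now $u'-u$ takes all values $2,\dots,N-2$, and $u+u'$ takes all values $2a+3,\dots,2a+2N-5$. In the first three rows of the table we have $N\ge6$, $4$ and $5$, respectively. So these values cover $2,\dots,\kappa/2$, except for the value $4$ when $\kappa=8$ or $12$. In those two cases $\|p\|\ne4$, since $p$ is prime.

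\smallskip
\emph{Case 3. $\af$ has short roots and $a=1$.} The coefficient of $z^{p/2}$ comes from the short roots with $(n,n')=(1,p)$. Each $x-\alpha$ lies in the closed alcove, so again nothing cancels. Put $u=\|p/2\|$. If $u=\frac12$ or $u=N+\frac12$, the table gives $p\equiv\pm1\pmod{\mathsf m}$ or $p\equiv0\pmod\kappa$. So $u$ is an edge. A bead crossing $u$ into a gap, in the appropriate direction, gives a non-zero term.

\smallskip
\emph{Case 4. $\af$ has short roots and $a=\frac12$.} For $(B^{(1)},B^{(1)})$ we may assume $l\le r$. Then $r\ge2$ whenever $N\ge3$. The terms of $z^p$ are of three kinds:
\begin{itemize}
\item[(i)] one bead moves one unit, with $(n,n')=(1,2p)$;
\item[(ii)] one bead moves two units, with $(n,n')=(2,p)$;
\item[(iii)] two beads move one unit each, with $(n,n')=(1,p)$.
\end{itemize}
Put $u=\|p/2\|$. Since $u\ne\frac12$ and $u\ne\frac\kappa2$, we have $\frac32\le u\le N-\frac12$.

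Suppose $u\le N-\frac32$. Choose $x$ so that a term (ii) moves a bead over a gap at $u$ into a second gap. Terms (i) and (iii) cannot produce the resulting configuration. A term (ii) which produces it crosses no wall, so it has positive sign. Thus $x$ is a witness.

Suppose $u=N-\frac12$. Then either the pair is $(B^{(1)},B^{(1)})$ and $\|p\|=1$, or $\kappa=2N+1$ and $\|p\|=2$. In both cases $e=\|p\|$ is an edge. Choose $x$ so that a term (i) moves a bead across $e$ into a gap, and so that no other bead is at $\frac12$. We check that nothing cancels this term.

A term (i) is negative only when it equals $-[x]$. If $\kappa=2N+1$, a term (ii) ends on the wall $x_i=\kappa/2$. If $\kappa=2N$, it moves $N-\frac32$ to $N+\frac12$ or $N-\frac12$ to $N+\frac32$, and it ends on a wall or in the alcove. In a term (iii) with the required configuration, one bead crosses $e$ and the other keeps its value of $\|\cdot\|$. The step of the latter has midpoint $0$ or $\kappa/2$. Our choice of $x$ excludes the first. The second forces $e=1$ and $\kappa/2\pm1\equiv\pm1\pmod\kappa$, so that $\kappa=4$ and there is only one bead. Thus $x$ is a witness.
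\end{proof}

The weights $\la-\beta$ used in Cases 2 and 3 are of the kind for which Lai \cite{Lai} constructed homomorphisms of Weyl modules, under further conditions on $\beta$.

\subsection{Small symplectic pairs}\label{s-small}

\begin{proof}[Proof of Theorem \ref{thmB} and Corollary \ref{cor}]
Lemma \ref{lem-red} and Propositions \ref{prop-suff} and \ref{prop-nec} prove the theorem for all pairs not set aside. They also prove the corollary, since every dominant weight of $\hsl(r)$ of level $l$ occurs in type $A^{(1)}$.

Let the type be $C^{(1)}$ with $\min(l,r)=1$. One member is $\hsl(2)$ at level $\kappa/2-2$, with all its dominant weights. If this level is at least $2$, we apply Corollary \ref{cor}. At level $1$ the Weyl modules are irreducible exactly when $p\ne2$ \cite{DKK,BK}.

Finally let $l=r=2$, so that $\kappa=10$. For $p=2$ and $p=5$, the edges $\frac32$ and $\frac72$ give witnesses as in Case 2. Let $p\nmid10$. Our Weyl modules are those of $\hso(5)$ of level $2$. By \cite[Theorem 1.1]{HHLQ}, each occurs in the Fock space of $(\hso(5),\hso(2))$ or of $(\hso(5),\hso(1,1))$. The second member is now a Heisenberg algebra with $[J(s),J(-s)]=5s$, where $s\in\Z$ or $s\in\frac12+\Z$.

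Let $\dot U^\pm$ be generated by the coefficients of $\exp\sum_{s>0}J(\pm s)z^{2s}/s$. These preserve the Fock lattice as in \S\ref{s-lattice}. The Weyl modules of $\dot U$ are the ring of symmetric functions or the ring of Schur $Q$-functions, with the usual form rescaled on each power sum. Their Gram determinants are products of powers of $2$ and $5$. So they are self-dual, and hence pure, over $\Z[\frac1{10},e^{\pi i/4}]$. Purity for $\hso(5)$ is Case 1 of Proposition \ref{prop-pure}. The proofs of Theorem \ref{thmA} and Lemma \ref{lem-red} now apply over this ring, and they show that the Weyl modules of $\hso(5)$ are irreducible.
\end{proof}

\section{Concluding comments}

\subsection{The prime $2$}\label{s-two}

For $(\hso(2l),\hso(2r))$ with $h=\frac12$, the Fock lattice and both actions are defined over $\Z$. Take $v=\psi^{1,1}(-\frac12)\psi^{2,1}(-\frac12)\in\X$. In lowest degree, the saturation of $Uv$ is $\bigwedge^2\Z^{2l}$. Its zero weight space is $\Z^l$, and $Uv$ meets it in the root lattice of $D_l$, which has index $2$. So $\Delta_\kk(\la_v)\to\F_\kk$ is not injective when $p=2$, and Theorem \ref{thmA}(1) fails. We do not give a replacement in characteristic $2$ for types $O$ and $A^{(2)}$. Apart from the two pairs used in \S\ref{s-small}, we also do not treat the degenerate members, such as $\hso(2)$ and $\hso(4)$.

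\subsection{Large primes at a fixed level}

Let $\af=\hsl(2)$ and $\la=3\Lambda_0$. For $\beta=m\delta-\alpha_1$, the weight $\la-\beta$ is dominant and $\langle\la+\rho,\beta^\vee\rangle=5m-1$. By Case 2 of Proposition \ref{prop-nec}, the single module $\Delta_\kk(3\Lambda_0)$ is reducible for every prime $p=5m-2$, that is, for $p=3,13,23,43,\ldots$. By Corollary \ref{cor}, it is irreducible for $p=11,19,29,31,\ldots$. This has no analogue in finite type, where a given Weyl module is reducible for only finitely many primes.

\end{document}
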